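\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tB}{\widetilde{B}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hl}{H}

\begin{document}

\title[Invariant Ulrich bundles on Grassmannians: a short proof]
{A short proof of the classification of invariant Ulrich bundles on Grassmannians}
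\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Costa and Mir\'o-Roig that lists the irreducible $\GL(V)$-invariant Ulrich bundles on a Grassmannian. After Bott's theorem, the classification comes down to comparing coefficients in a factorization of $1-x^d$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Ulrich bundles are the vector bundles without intermediate cohomology that have as many sections as their rank allows. They go back to Ulrich's work on Cohen--Macaulay modules \cite{Ulr}. Eisenbud, Schreyer and Weyman \cite{ESW} brought them into projective geometry and asked whether every embedded variety carries an Ulrich sheaf. Complete intersections do \cite{HUB}, while the recent preprints \cite{Ang} and \cite{Lop} give smooth counterexamples. On a homogeneous variety, the first bundles to examine are the invariant ones.

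\begin{problem}\label{problem}
Which irreducible $\GL(V)$-invariant bundles on the Grassmannian $\Gr(k,n)$ are Ulrich for the Pl\"ucker embedding?
\end{problem}

Costa and Mir\'o-Roig solved this problem in \cite{CMR}, Theorem 3.6: the bundles are indexed by pairs of ordered factorizations of $k+1$ and $n-k$. The same question was later studied for flag varieties \cite{CCHMW}, isotropic Grassmannians \cite{Fon} and exceptional homogeneous varieties \cite{LP}. All these papers begin by using the Borel--Bott--Weil theorem to turn the Ulrich condition into a numerical one, and so do we. On $\Gr(k,n)$ the condition can be written
\begin{equation}\label{intro}
A(x)B(x)=1+x+\cdots+x^{d-1},\qquad d=(k+1)(n-k),
\end{equation}
where $A$ and $B$ have coefficients $0$ and $1$ and record the highest weight of the bundle. The difficulty is to find all solutions.

In \cite{CMR} this is done by filling a $(k+1)\times(n-k)$ table with the numbers $1,\dots,d$. The first stages of the filling are worked out there, and the later ones are indicated. Equation \eqref{intro} also has a history of its own. Its solutions are known from the work of Krasner and Ranulac \cite{KR}, de Bruijn \cite{dB} and Long \cite{Lon}; see also \cite{CM}, and \cite{HLS}, \cite{Mor} for several factors. The simplest complete route to the theorem that we know of passes through de Bruijn's lemma: if $m$ is the first exponent missing from $A$, then the exponents of $B$ are multiples of $m$, and those of $A$ form a union of blocks $\{qm,\dots,qm+m-1\}$. In the standard proof (see \cite{Nat}, Section 3) these two assertions are carried together through an induction on the blocks. The inductive step splits into two cases, according to whether the block begins with an exponent of $A$.

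The purpose of this note is to give a proof that needs neither the table nor the induction on blocks. We multiply \eqref{intro} by $1-x$ and get
\[
C(x)B(x)=1-x^d,\qquad C=(1-x)A.
\]
The two assertions now become one: \emph{both factors are polynomials in $x^m$}. To prove it, one looks at the least exponent where it could fail. The statement of the lemma and its repeated use are due to de Bruijn and Long, and our final contradiction, a monomial obtained twice, is of the same kind as in the standard proof. Our contribution is the argument through $C$, which we have not seen elsewhere.

Section 2 recalls the two general results that we use, namely the cohomological characterization of Ulrich bundles and Bott's vanishing criterion. Section 3 contains the proof of the classification (Theorem \ref{main}), whose key step is Lemma \ref{key}. No result of \cite{CMR} and no result on equation \eqref{intro} is assumed.

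\section{Preliminaries}

The ground field is algebraically closed of characteristic zero. We put $\NN=\{0,1,2,\dots\}$ and, for $m\ge1$,
\[
\Psi_m(x)=1+x+\cdots+x^{m-1}=\frac{1-x^m}{1-x}.
\]

\begin{definition}
Let $X$ be a smooth embedded projective variety of dimension $d\ge1$. A vector bundle $\cE$ on $X$ is \emph{initialized} if $\Hl^0(\cE(-1))=0$ and $\Hl^0(\cE)\neq0$. It is an \emph{initialized Ulrich bundle} if, in addition, $\Hl^i(\cE(t))=0$ for $0<i<d$ and all $t\in\ZZ$, and $\dim\Hl^0(\cE)=\deg(X)\rk(\cE)$.
\end{definition}

\begin{proposition}\label{criterion}
A nonzero vector bundle $\cE$ on $X$ is an initialized Ulrich bundle if and only if $\Hl^\bullet(\cE(-t))=0$ for $t=1,\dots,d$.
\end{proposition}

\begin{proof}
See \cite{ESW}, Proposition 2.1 and Corollary 2.2, or the survey \cite{Bea}.
\end{proof}

Let $V$ be a vector space of dimension $n+1$ and let $0\le k<n$. The Grassmannian $\Gr(k,n)$ of $k$-planes in $\PP(V)$ has dimension
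\[
d=(k+1)(n-k).
\]
As in \cite{CMR}, we write its tautological sequence as
\[
0\longrightarrow\cS^\vee\longrightarrow V\otimes\cO\longrightarrow\cQ\longrightarrow0,
\]
with $\rk\cQ=k+1$ and $\rk\cS=n-k$. The Pl\"ucker embedding is given by $\cO(1)=\det\cQ$. The irreducible $\GL(V)$-invariant bundles are the bundles
\begin{equation}\label{bundle}
\cE=\Sigma^\beta\cQ\otimes\Sigma^\gamma\cS^\vee,
\end{equation}
where $\Sigma$ denotes a Schur functor and $\beta=(b_1,\dots,b_{k+1})$, $\gamma=(a_1,\dots,a_{n-k})$ are non-increasing sequences of integers. Adding the same integer to all entries of the weight $(\beta,\gamma)$ does not change the underlying bundle, so we always normalize by $a_{n-k}=0$. Twisting by $\cO(t)$ adds $t$ to every $b_j$.

We need only the following part of the Borel--Bott--Weil theorem (\cite{Bot}; see also \cite{Wey}, Section 4.1).

\begin{theorem}\label{bott}
The bundle \eqref{bundle} satisfies $\Hl^\bullet(\cE)=0$ if and only if the sequence
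\[
(b_1,\dots,b_{k+1},a_1,\dots,a_{n-k})+(n+1,n,\dots,1)
\]
has a repeated entry.
\end{theorem}

\section{Classification of the irreducible invariant Ulrich bundles on $\Gr(k,n)$}

We first encode the weight of the bundle \eqref{bundle} in two Laurent polynomials. Set
\[
u_i=a_1-a_i+i-1,\qquad v_j=b_j-a_1+k+1-j,
\]
\[
A_\cE=\sum_{i=1}^{n-k}x^{u_i},\qquad B_\cE=\sum_{j=1}^{k+1}x^{v_j}.
\]
Then $0=u_1<\dots<u_{n-k}$ and $v_1>\dots>v_{k+1}$. Conversely, any integers satisfying these conditions come from exactly one normalized weight, namely
\begin{equation}\label{weights}
a_i=u_{n-k}-u_i-(n-k-i),\qquad b_j=a_1+v_j-(k+1-j).
\end{equation}

The next proposition is the usual numerical criterion (compare \cite{CMR}, proof of Theorem 3.6, and \cite{CCHMW}, Proposition 3.5), written as a product.

\begin{proposition}\label{translation}
The bundle \eqref{bundle} is an initialized Ulrich bundle if and only if $A_\cE B_\cE=\Psi_d$.
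\end{proposition}

\begin{proof}
For $\cE(-t)$, the sequence of Theorem \ref{bott} consists of two strictly decreasing parts, with entries $b_j-t+n+2-j$ and $a_i+n-k+1-i$. So it has a repeated entry exactly when, for some $i$ and $j$,
\begin{equation}\label{collision}
t=(b_j+n+2-j)-(a_i+n-k+1-i)=u_i+v_j+1.
\end{equation}
By Proposition \ref{criterion}, $\cE$ is an initialized Ulrich bundle if and only if the sums $u_i+v_j$ take all the values $0,\dots,d-1$. There are $d$ pairs $(i,j)$, so this is equivalent to $\sum_{i,j}x^{u_i+v_j}=\Psi_d$.
\end{proof}

We write $P_p$ for the coefficient of $x^p$ in a polynomial $P$. If $A,B\in\NN[x]$ and $AB=\Psi_N$, then $A_0=B_0=1$. It follows that $A_p,B_p\le(AB)_p\le1$, so all coefficients of $A$ and $B$ are $0$ or $1$.

We come to the key step, a short proof of the lemma of de Bruijn and Long.

\begin{lemma}\label{key}
Let $A,B\in\NN[x]$ satisfy $AB=\Psi_N$, and let $m$ be the least positive integer with $A_m=0$. Then $m$ divides $N$ and
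\[
A(x)=\Psi_m(x)\,\tA(x^m),\qquad B(x)=\tB(x^m),
\]
where $\tA,\tB\in\NN[x]$, $\tA\tB=\Psi_{N/m}$ and $\tA_1=0$.
\end{lemma}

\begin{proof}
If $B=1$, then $m=N$ and we take $\tA=\tB=1$. Otherwise put $C=(1-x)A$. Then
\begin{equation}\label{CB}
CB=1-x^N,
\end{equation}
and both factors are nonconstant, hence of degree less than $N$. In increasing powers of $x$ we have $C=1-x^m+\cdots$, and therefore $B=1+x^m+\cdots$.

Suppose that some exponent not divisible by $m$ occurs in $B$ or in $C$, and let $t$ be the least one. If $t=p+q$ with $p,q>0$, then $m$ does not divide both $p$ and $q$, so $C_pB_q=0$. As $0<t<N$, the coefficient of $x^t$ in \eqref{CB} gives
\[
B_t=-C_t=A_{t-1}-A_t.
\]
This number is nonzero by the choice of $t$, so $B_t=A_{t-1}=1$. Since also $B_m=A_{m-1}=1$, the monomial $x^{m+t-1}$ arises twice in $AB$, as $x^{t-1}\cdot x^m$ and as $x^{m-1}\cdot x^t$. This contradicts $AB=\Psi_N$.

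Thus $B$ and $C$ are polynomials in $x^m$. Since $C(1)=0$, we can write $B=\tB(x^m)$ and $C=(1-x^m)\tA(x^m)$. Then $A=\Psi_m(x)\tA(x^m)$, so $\tA_p=A_{pm}\in\NN$ and $\tA_1=0$. Finally, \eqref{CB} shows that $m$ divides $N$ and that $\tA\tB=\Psi_{N/m}$.
\end{proof}

In the situation of the lemma we write
\[
(A,B)\xrightarrow{\ m\ }(\tB,\tA).
\]
Note that the two factors change places. The following example shows how repeating this step produces factorizations of $n-k$ and $k+1$.

\begin{example}\label{mainexample}
On $\Gr(3,9)$ let $\cE=\Sigma^{(15,14,5,4)}\cQ\otimes\Sigma^{(4,4,2,2,0,0)}\cS^\vee$. Here
\[
A_\cE=1+x+x^4+x^5+x^8+x^9,\qquad B_\cE=1+x^2+x^{12}+x^{14}.
\]
The product is $\Psi_{24}$, so $\cE$ is Ulrich. The successive steps are
\begin{align*}
(A_\cE,B_\cE)&\xrightarrow{\ 2\ }(1+x+x^6+x^7,\ 1+x^2+x^4)\\
&\xrightarrow{\ 2\ }(1+x+x^2,\ 1+x^3)\xrightarrow{\ 3\ }(1+x,\ 1)\xrightarrow{\ 2\ }(1,1).
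\end{align*}
The first and third labels give $n-k=2\cdot3$. The second and fourth give $k+1=2\cdot2$.
\end{example}

\begin{definition}\label{defbundles}
Two sequences of positive integers $(k_1,\dots,k_s)$ and $(n_1,\dots,n_s)$, with $s\ge1$, form an \emph{admissible pair} if
\[
k+1=k_1\cdots k_s,\qquad n-k=n_1\cdots n_s,
\]
$n_l>1$ for $l>1$, and $k_l>1$ for $l<s$. Given such a pair, put $(m_1,\dots,m_{2s})=(n_1,k_1,\dots,n_s,k_s)$ and
\begin{equation}\label{factors}
F_h=\Psi_{m_h}(x^{m_1\cdots m_{h-1}})=\frac{1-x^{m_1\cdots m_h}}{1-x^{m_1\cdots m_{h-1}}},
\end{equation}
\begin{equation}\label{products}
A=\prod_{h\text{ odd}}F_h,\qquad B=\prod_{h\text{ even}}F_h.
\end{equation}
The product $AB$ telescopes to $\Psi_d$. Hence $A$ and $B$ have constant term $1$ and are sums of $A(1)=n-k$ and $B(1)=k+1$ distinct monomials. We denote by
\[
\cE^{(k_1,\dots,k_s)}_{(n_1,\dots,n_s)}
\]
the bundle $\cE$ of the form \eqref{bundle} with $A_\cE=A$ and $B_\cE=B$. Its weight is given by \eqref{weights}.
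\end{definition}

These are the bundles with the same name in \cite{CMR}; see Remark \ref{comparison}.

\begin{theorem}[Costa and Mir\'o-Roig]\label{main}
Let $\Gr(k,n)$ be embedded by the Pl\"ucker embedding. An irreducible $\GL(V)$-invariant bundle on $\Gr(k,n)$ is an initialized Ulrich bundle if and only if it is isomorphic to $\cE^{(k_1,\dots,k_s)}_{(n_1,\dots,n_s)}$ for some admissible pair.
\end{theorem}

\begin{proof}
The bundles of Definition \ref{defbundles} satisfy $A_\cE B_\cE=\Psi_d$, so they are initialized Ulrich bundles by Proposition \ref{translation}.

Conversely, let the bundle \eqref{bundle} be an initialized Ulrich bundle. Then $A_\cE B_\cE=\Psi_d$. The lowest terms give $v_{k+1}=0$, so both factors lie in $\NN[x]$. Apply Lemma \ref{key} once, and then repeatedly as long as the resulting pair is not $(1,1)$. If a resulting pair $(\tB,\tA)$ is not $(1,1)$, then $x$ occurs in its product but not in $\tA$, so it occurs in $\tB$. The next label is therefore at least $2$. The product of the labels divides $d$, so the process stops:
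\[
(A_\cE,B_\cE)\xrightarrow{\ m_1\ }\cdots\xrightarrow{\ m_r\ }(1,1),\qquad m_1\ge1,\quad m_2,\dots,m_r\ge2.
\]
Substituting back shows that $A_\cE$ and $B_\cE$ are the products \eqref{products} formed from $m_1,\dots,m_r$. If $r$ is odd, append $m_{r+1}=1$, which changes neither product. Call the resulting sequence $(n_1,k_1,\dots,n_s,k_s)$. Only its first and last terms can equal $1$, and setting $x=1$ gives $n_1\cdots n_s=n-k$ and $k_1\cdots k_s=k+1$. So the pair is admissible and $\cE=\cE^{(k_1,\dots,k_s)}_{(n_1,\dots,n_s)}$.
\end{proof}

\begin{remark}\label{comparison}
We check that Theorem \ref{main} is Theorem 3.6 of \cite{CMR}.

(1) Put $d_0=1$ and $d_l=n_1k_1\cdots n_lk_l$. Write
\[
i-1=\sum_{l=1}^sp_l\,n_1\cdots n_{l-1},\qquad k+1-j=\sum_{l=1}^sq_l\,k_1\cdots k_{l-1},
\]
with $0\le p_l<n_l$ and $0\le q_l<k_l$. Expanding \eqref{products} gives
\[
u_i=\sum_{l=1}^sp_l\,d_{l-1},\qquad v_j=\sum_{l=1}^sq_l\,n_ld_{l-1}.
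\]
The table of \cite{CMR} is built in $s$ stages from a single cell containing $1$. Stage $l$ arranges copies of the previous table in $n_l$ columns and $k_l$ rows. It adds $(p+qn_l)d_{l-1}$ to the copy in column $p$ and row $q$, counted from $0$ at the lower left corner. Hence the final entry in the $i$-th column and the $j$-th row from the top is $u_i+v_j+1$. In \cite{CMR} the weight is tied to this entry $t$ by the first equality of \eqref{collision}, so the two weights agree. For instance, the pair $(k_1,k_2)=(2,3)$, $(n_1,n_2)=(3,4)$ gives
\[
\beta=(55,53,33,31,11,9),\qquad\gamma=(9,9,9,6,6,6,3,3,3,0,0,0),
\]
as in \cite{CMR}, Example 3.4. (The closed formulas printed in Definition 3.5 of the arXiv version evaluate to the shifted numbers $b_j+n+2-j$ and $a_i+1$. The examples and the proof there use the weights above.)

(2) The word ``irreducible'' does not appear in the statement of \cite{CMR}, Theorem 3.6. It is announced in the introduction and at the start of Section 3 of that paper, and the proof there begins with a bundle of the form \eqref{bundle}. It cannot be omitted, since direct sums of initialized Ulrich bundles are Ulrich.
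\end{remark}

\begin{remark}
De Bruijn's lemma is usually stated for decompositions of $\NN$ into any number of summands, and the proof of Lemma \ref{key} covers that case too. Let $A$ be the generating series of the summand containing $1$, and let $B\ne1$ be the product of the generating series of the others. Then \eqref{CB} reads $CB=1$, and the same comparison of coefficients shows that $B$ and $C$ are series in $x^m$. So the saving does not come from restricting to two finite summands.
\end{remark}

We close by recovering the two constraints on the weight that precede the classification in \cite{CMR} (Remark 3.1 and Proposition 3.3 there). Neither was used above.

\begin{corollary}
If the bundle \eqref{bundle} is an initialized Ulrich bundle, then $b_{k+1}=a_1$ and $b_1=k(n-k-1)$.
\end{corollary}

\begin{proof}
The lowest and highest exponents of $A_\cE B_\cE$ are $u_1+v_{k+1}=b_{k+1}-a_1$ and $u_{n-k}+v_1=b_1+n-1$. By Proposition \ref{translation} they equal $0$ and $d-1$, and $d-n=k(n-k-1)$.
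\end{proof}

\begin{thebibliography}{99}

\bibitem{Ang} C. Anghel, \emph{Smooth counterexamples to the Eisenbud--Schreyer--Weyman Ulrich existence problem}, arXiv:2609.02718.

\bibitem{Bea} A. Beauville, \emph{An introduction to Ulrich bundles}, Eur. J. Math. \textbf{4} (2018), 26--36.

\bibitem{Bot} R. Bott, \emph{Homogeneous vector bundles}, Ann. of Math. \textbf{66} (1957), 203--248.

\bibitem{dB} N. G. de Bruijn, \emph{On number systems}, Nieuw Arch. Wisk. (3) \textbf{4} (1956), 15--17.

\bibitem{CM} L. Carlitz and L. Moser, \emph{On some special factorizations of $(1-x^n)/(1-x)$}, Canad. Math. Bull. \textbf{9} (1966), 421--426.

\bibitem{CCHMW} I. Coskun, L. Costa, J. Huizenga, R. M. Mir\'o-Roig and M. Woolf, \emph{Ulrich Schur bundles on flag varieties}, J. Algebra \textbf{474} (2017), 49--96; arXiv:1512.06193.

\bibitem{CMR} L. Costa and R. M. Mir\'o-Roig, \emph{$\GL(V)$-invariant Ulrich bundles on Grassmannians}, Math. Ann. \textbf{361} (2015), 443--457. Statement numbers refer to arXiv:1407.2779.

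\bibitem{ESW} D. Eisenbud and F.-O. Schreyer, with an appendix by J. Weyman, \emph{Resultants and Chow forms via exterior syzygies}, J. Amer. Math. Soc. \textbf{16} (2003), 537--579.

\bibitem{Fon} A. Fonarev, \emph{Irreducible Ulrich bundles on isotropic Grassmannians}, arXiv:1604.01612.

\bibitem{HUB} J. Herzog, B. Ulrich and J. Backelin, \emph{Linear maximal Cohen--Macaulay modules over strict complete intersections}, J. Pure Appl. Algebra \textbf{71} (1991), 187--202.

\bibitem{HLS} M. N. Huxley, M. C. Lettington and K. M. Schmidt, \emph{On the structure of additive systems of integers}, arXiv:1712.05195.

\bibitem{KR} M. Krasner and B. Ranulac, \emph{Sur une propri\'et\'e des polyn\^omes de la division du cercle}, C. R. Acad. Sci. Paris \textbf{204} (1937), 397--399.

\bibitem{LP} K.-S. Lee and K.-D. Park, \emph{Equivariant Ulrich bundles on exceptional homogeneous varieties}, arXiv:1712.07554.

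\bibitem{Lon} C. T. Long, \emph{Addition theorems for sets of integers}, Pacific J. Math. \textbf{23} (1967), 107--112.

\bibitem{Lop} A. F. Lopez, \emph{On the existence of smooth varieties of any dimension carrying no Ulrich bundles for some very ample line bundle}, arXiv:2609.06678.

\bibitem{Mor} I. Morrison, \emph{Sacks of dice with fair totals}, arXiv:1411.2272.

\bibitem{Nat} M. B. Nathanson, \emph{Additive systems and a theorem of de Bruijn}, Amer. Math. Monthly \textbf{121} (2014), 5--17; arXiv:1301.6208.

\bibitem{Ulr} B. Ulrich, \emph{Gorenstein rings and modules with high numbers of generators}, Math. Z. \textbf{188} (1984), 23--32.

\bibitem{Wey} J. Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge Tracts in Mathematics \textbf{149}, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
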